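\documentclass[11pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ee}{\mathrm e}

\title{A polynomial Szemer\'edi theorem along IP$_0$ sets for Gaussian, algebraic, and distal systems}
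\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{frontmatter}
\begin{abstract}
In \cite{BM}, Bergelson and McCutcheon showed that the return times in the polynomial Szemer\'edi theorem meet the finite sums of every infinite sequence. Bergelson asked whether sequences of bounded length suffice. That is, given a probability preserving system $(X,\mathcal A,\mu,T)$, a set $A$ of positive measure, and polynomials $p_1,\dots,p_k$ vanishing at zero, is
$$\{n\in\N\,|\,\mu(A\cap T^{-p_1(n)}A\cap\cdots\cap T^{-p_k(n)}A)>c\}$$
an IP$_0^*$ set for some $c>0$? Zelada used Gaussian systems to show that, for $k=1$, one cannot take $c$ close to $\mu^2(A)$.

In this paper we answer Bergelson's question positively for all Gaussian systems, for any number of polynomials of any degree, and for actions of any countable abelian group. We do the same for $\Z^m$-actions by automorphisms of compact abelian groups. We also show that the property involved passes to direct products, to distal extensions, and to extensions which are mixing of all orders. An application to sign patterns of multiplicative functions follows. For arbitrary systems the question remains open.
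\end{abstract}
\end{frontmatter}

\noindent\textbf{Key words}: Multiple recurrence, Gaussian systems, joinings, Ramsey theory.\\
\textbf{MSC classification}: 37A44 (Primary) 37A50; 05D10; 60G15 (Secondary).

\section{Introduction}

Given a finite or infinite increasing sequence $(n_j)$ in $\N=\{1,2,\dots\}$, write $\mathrm{FS}((n_j))$ for the set of sums $\sum_{j\in\gamma}n_j$, where $\gamma$ runs over the non-empty finite sets of indices. A subset of $\N$ is IP$^*$ if it meets $\mathrm{FS}((n_j))$ for every infinite sequence, and IP$_r^*$ if it does so for every sequence of length $r$. It is IP$_0^*$ if it is IP$_r^*$ for some $r$.

For a countable abelian group $G$, a \textit{$G$-system} is a measure preserving action $(T^g)_{g\in G}$ on a standard probability space $(X,\mathcal A,\mu)$. Extending work of Furstenberg and Katznelson \cite{FK} and of Bergelson, Furstenberg, and McCutcheon \cite{BFM}, Bergelson and McCutcheon proved the following form of the polynomial Szemer\'edi theorem.

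\begin{thm}[Cf. \cite{BM}]\label{thm:BM}
Let $(X,\mathcal A,\mu,T)$ be a $\Z^m$-system, let $\mu(A)>0$, and let $p_1,\dots,p_k\in\Z[x]^m$ vanish at zero. For $c\geq0$ put
$$R_c(A)=\{n\in\N\,|\,\mu(A\cap T^{-p_1(n)}A\cap\cdots\cap T^{-p_k(n)}A)>c\}.$$
Then $R_0(A)$ is {\rm IP$^*$}.
\end{thm}

When $k=1$, the set $R_c(A)$ is IP$^*$ for every $c<\mu^2(A)$ by \cite{BFM}. This Khintchine-type statement has no finitary counterpart.

\begin{thm}[Cf. Theorems A and A$'$ in \cite{Z1}]\label{thm:Z}
Let $k=m=1$ and $\deg(p_1)>1$. There are a Gaussian system, a set $A$ with $\mu(A)=\frac12$, and a $c<\mu^2(A)$ for which $R_c(A)$ is not {\rm IP$_0^*$}.
\end{thm}

What is left is the following question of Bergelson, which we state for commuting transformations. Its case $k=m=1$ is Question 1.4 in \cite{Z1}.

\begin{question}[Cf. \cite{B10}, p. 41]\label{q:main}
In the setting of Theorem \ref{thm:BM}, is there always a $c>0$ for which $R_c(A)$ is IP$_0^*$?
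\end{question}

A positive answer would follow from the density polynomial Hales--Jewett conjecture \cite[p. 56]{B96}; see \cite[Appendix A]{BZ}. The answer is positive for linear polynomials \cite{FK} and for nilsystems \cite{BLnil}. For $k=1$ it is known to be positive when $\mu(A)\geq\frac12$ \cite{Z2}, and also after adjoining to $R_c(A)$ a set of zero Banach density \cite{BLcubic}. Even the case $k=m=1$ is recorded as open in \cite[Section 4]{Fa}.

Our main result settles Question \ref{q:main}, in its full multiple recurrence form, for the class of systems appearing in Theorem \ref{thm:Z}.

\begin{namedthm*}{Theorem A}
Let $(X,\mathcal A,\mu,T)$ be a Gaussian $\Z^m$-system, let $A\in\mathcal A$ satisfy $\mu(A)>0$, and let $k,d\in\N$. There exist $r\in\N$ and $c>0$ such that, for all $p_1,\dots,p_k\in\Z[x]^m$ of degree at most $d$ which vanish at zero, the set $R_c(A)$ is {\rm IP$_r^*$}.
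\end{namedthm*}

No assumption is made on the spectral measure, and $A$ is an arbitrary measurable set. To state our other results we need some terminology. Put $[r]=\{1,\dots,r\}$ and let $\F_r$ be the family of non-empty subsets of $[r]$. A map $v$ from $\F_r$ to an abelian group is a \textit{polynomial map of degree at most $d$} if there are group elements $c_e$ with
\begin{equation}\label{eq:poly}
v(\gamma)=\sum_{e\subseteq\gamma,\ 1\leq|e|\leq d}c_e\qquad(\gamma\in\F_r).
\end{equation}
These are the finite analogues of the VIP-systems of \cite{BFM}. We call a $G$-system \textbf{good} if for every $A$ with $\mu(A)>0$ and all $k,d\in\N$ there are $r\in\N$ and $c>0$ with the following property: for any polynomial maps $v_1,\dots,v_k:\F_r\to G$ of degree at most $d$, some $\gamma\in\F_r$ satisfies
\begin{equation}\label{eq:good}
\mu\big(T^{-v_1(\gamma)}A\cap\cdots\cap T^{-v_k(\gamma)}A\big)>c.
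\end{equation}
If $p$ has degree at most $d$ and $p(0)=0$, then $\gamma\mapsto p(\sum_{j\in\gamma}n_j)$ has the form \eqref{eq:poly}. Adding the zero map to the list, we see that the conclusion of Theorem A holds in every good $\Z^m$-system. We will prove Theorem A by showing that all Gaussian $G$-systems are good.

Good systems are stable under most of the standard constructions. The types of extension in the next statement are defined in Section 5.

\begin{namedthm*}{Theorem B}
Let $G$ be a countable abelian group. The class of good $G$-systems is closed under
\begin{enumerate}[(i)]
\item factors and inverse limits;
\item compact extensions;
\item extensions which are mixing of all orders;
\item countable direct products.
\end{enumerate}
Moreover, a system is good if almost all of its ergodic components are good. In particular, every measure distal system is good, and so is every distal extension of a Gaussian system.
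\end{namedthm*}

A second linear class can be treated by the same method. It includes actions which are mixing but not mixing of all orders, such as Ledrappier's shift.

\begin{namedthm*}{Proposition C}
Every action of $\Z^m$ by automorphisms of a compact metrizable abelian group, equipped with Haar measure, is good.
\end{namedthm*}

Here is an arithmetic consequence of Theorem B. We denote upper logarithmic density by $\overline d_{\log}$.

\begin{namedthm*}{Corollary D}
Let $f:\N\to\{-1,1\}$ be multiplicative, let $\varepsilon_1,\dots,\varepsilon_\ell\in\{-1,1\}$, and suppose that
$$E=\{a\in\N\,|\,f(a+1)=\varepsilon_1,\dots,f(a+\ell)=\varepsilon_\ell\}$$
has $\overline d_{\log}(E)>0$. For any $p_1,\dots,p_k\in\Z[x]$ vanishing at zero there is a $c>0$ such that
$$\{n\in\N\,|\,\overline d_{\log}\big(E\cap(E-p_1(n))\cap\cdots\cap(E-p_k(n))\big)>c\}$$
is {\rm IP$_0^*$}.
\end{namedthm*}

\begin{rem}
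We do not answer Question \ref{q:main} for arbitrary systems, and we give no bounds for $r$ and $c$, which may depend on $A$. The operation missing from Theorem B is that of taking joinings, and it carries the whole remaining difficulty. Indeed, take any $G$-system and any set $A$, and let $(b_g)_{g\in G}$ be independent uniform bits which are independent of $x\in X$. Both $(b_g)$ and $(b_g+1_A(T^gx)\bmod 2)$ are Bernoulli processes, and together they determine $(1_A(T^gx))$. So if all joinings of two Bernoulli systems are good, then all systems are good.
\end{rem}

Let us describe the proof of Theorem A. The proof of Theorem \ref{thm:BM} relies on certain limits of unitary operators being orthogonal projections. By Theorem \ref{thm:Z}, this fails along IP$_0$ sets. We work instead with the limiting joining, which for a Gaussian system is described by a field of $k\times k$ covariance matrices. These matrices may be singular and may have negative entries. The key observation, Lemma \ref{lem:torsion}, is that they are governed by measures on $\T^k$ in whose supports the torsion points are dense. As a result only countably many ranges occur. This lets us deform the joining towards the diagonal through absolutely continuous couplings, without changing its marginals.

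Some ingredients come from earlier work. Gaussian joinings are studied in \cite{LPT}. The term ``hitting'' is borrowed from the same-set hitting problem of \cite{HHM}. For parts (i) and (ii) of Theorem B we adapt the lifting arguments of \cite{Fu} and \cite{BM}, keeping track of uniformity in the polynomial maps. Part (iv) uses a duality argument of the kind found in \cite{St}.

Section 2 contains background material. In Section 3 we deduce Theorem A from Lemma \ref{lem:torsion}, which is proved in Section 4. Theorem B is proved in Section 5, and Proposition C and Corollary D in Section 6.

\section{Background on polynomial maps, couplings, and Gaussian systems}

Throughout, $G$ is a countable abelian group, $\T=\mathbb R/\Z$, and $\ee(t)=e^{2\pi it}$.

\subsection{Polynomial maps}

Let $v$ be as in \eqref{eq:poly}. If $\gamma_1,\dots,\gamma_s\in\F_r$ are pairwise disjoint, then $\beta\mapsto v(\bigcup_{j\in\beta}\gamma_j)$ is a polynomial map on $\F_s$ of degree at most $d$. We call it a \textit{subsystem} of $v$ of length $s$.

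When $r>d$, formula \eqref{eq:poly} gives $\sum_{\gamma\in\F_{d+1}}(-1)^{|\gamma|}v(\gamma)=0$, while $\sum_{\gamma\in\F_{d+1}}(-1)^{|\gamma|}=-1$. Hence
\begin{equation}\label{eq:const}
\text{if $r>d$ and $v$ is constant on $\F_r$, then $v=0$.}
\end{equation}

We will use two results from Ramsey theory. The first is the finite unions theorem \cite{GRS}: for all $s,M\in\N$ there is an $r$ such that every $M$-coloring of $\F_r$ admits pairwise disjoint $\gamma_1,\dots,\gamma_s$ whose non-empty unions all have the same color. The second is the polynomial Hales--Jewett theorem.

\begin{thm}[\cite{BLphj}]\label{thm:PHJ}
For all $k,d,M\in\N$ there is an $N$ with the following property. For every $M$-coloring of the subsets of $[N]^d\times[k]$, there are $a\subseteq[N]^d\times[k]$ and $\gamma\in\F_N$ such that $a$ is disjoint from $\gamma^d\times[k]$ and the sets $a$ and $a\cup(\gamma^d\times\{i\})$, $i\in[k]$, all have the same color.
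\end{thm}

By a \textit{polynomial sequence} in $G^k$ we mean a sequence of polynomial maps
$$v_n=(v_{n,1},\dots,v_{n,k}):\F_{r_n}\to G^k$$
of bounded degree with $r_n\to\infty$. A \textit{refinement} is obtained by passing to a subsequence and then replacing its terms by subsystems whose lengths still tend to infinity. If $\Phi$ maps $G^k$ to a compact metric space $K$, we write $\Phi(v_n)\to\kappa$ when
$$\lim_{n\to\infty}\max_{\gamma\in\F_{r_n}}\operatorname{dist}\big(\Phi(v_n(\gamma)),\kappa\big)=0.$$
Such a limit is unchanged under refinement.

\begin{lem}\label{lem:refine}
For every such $\Phi$, every polynomial sequence has a refinement along which $\Phi$ converges.
\end{lem}
\begin{proof}
For each $s$, partition $K$ into finitely many sets of diameter less than $1/s$. By the finite unions theorem, every sufficiently late $v_n$ has a subsystem of length $s$ on which $\Phi$ takes values in a single cell. Choose such subsystems for $s=1,2,\dots$, with increasing $n$, and pass to a further subsequence by compactness.
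\end{proof}

\subsection{Couplings}

A \textit{coupling} is a probability measure on $X^k$ all of whose marginals equal $\mu$. We use the topology of convergence of the integrals $\int\prod_i f_i(x_i)\,d\lambda$, $f_i\in L^\infty(\mu)$, in which the couplings form a compact metrizable space. To check convergence, it is enough to use a class of functions which approximates every bounded function boundedly in $L^1(\mu)$.

For $\mathbf g\in G^k$, let $\Delta(\mathbf g)$ be the image of $\mu$ under $x\mapsto(T^{g_1}x,\dots,T^{g_k}x)$, so that
$$\Delta(\mathbf g)(A^k)=\mu(T^{-g_1}A\cap\cdots\cap T^{-g_k}A).$$
We call $\Delta(\mathbf 0)$ the diagonal coupling. A coupling $\lambda$ is a \textbf{polynomial limit} if $\Delta(v_n)\to\lambda$ for some polynomial sequence $(v_n)$. It is \textbf{hitting} if $\lambda(A^k)>0$ whenever $\mu(A)>0$.

\begin{lem}\label{lem:hitting}
A $G$-system is good if and only if all of its polynomial limits are hitting.
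\end{lem}
\begin{proof}
Suppose the system is good and $\Delta(v_n)\to\lambda$. Given $A$, take $r$ and $c$ as in \eqref{eq:good}. Once $r_n\geq r$, some $\gamma\in\F_r$ satisfies $\Delta(v_n(\gamma))(A^k)>c$. Hence $\lambda(A^k)\geq c$.

If the system is not good, there are $A,k,d$ with $\mu(A)>0$ and polynomial maps $v_n:\F_n\to G^k$ of degree at most $d$ such that $\Delta(v_n(\gamma))(A^k)\leq1/n$ for all $\gamma$. Lemma \ref{lem:refine} then gives a polynomial limit with $\lambda(A^k)=0$.
\end{proof}

\subsection{Gaussian systems}

An orthogonal representation $U$ of $G$ on a separable real Hilbert space determines a Gaussian $G$-system; see \cite{Ke}. Its $\sigma$-algebra is generated by a centered Gaussian process which is indexed by the Hilbert space, has the inner product as its covariance, and is moved by $G$ according to $U$. For $G=\Z$ this includes all shifts of centered stationary Gaussian sequences.

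It is convenient to use the complex version. Call a family of complex random variables \textit{circular Gaussian} if their real and imaginary parts are jointly centered Gaussian and $\E(ZZ')=0$ for any two members $Z,Z'$, equal or not. A unitary representation $U$ on a separable complex Hilbert space $\mathcal H$ determines a $G$-system and a linear map $Z:\mathcal H\to L^2(\mu)$ whose image is circular Gaussian, generates $\mathcal A$, and satisfies
$$\E\big(Z(\xi)\overline{Z(\eta)}\big)=\langle\xi,\eta\rangle,\qquad Z(\xi)\circ T^g=Z(U^g\xi).$$
Every real Gaussian system is a factor of a complex one: complexify the representation and consider $\sqrt2\operatorname{Re}Z(\xi)$ for real $\xi$. We record three standard facts.

\begin{enumerate}
\item[G.1] By the spectral theorem we may take $\mathcal H=L^2(\Omega,\sigma)$, where $\sigma$ is a Borel probability measure on a compact metric space $\Omega$, and
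$$(U^g\xi)(\omega)=\ee(\chi_\omega(g))\xi(\omega)$$
for a measurable family of homomorphisms $\chi_\omega:G\to\T$.

\item[G.2] For any orthonormal basis $(\xi_l)$ of $\mathcal H$, the variables $Z(\xi_l)$ are independent standard complex Gaussians which generate $\mathcal A$. So couplings correspond to the laws of arrays $(Z_{l,i})$, $i\in[k]$, such that for each $i$ the sequence $(Z_{l,i})_l$ is independent and standard.

\item[G.3] On $X^k$ put $Z_i(\xi)=Z(\xi)(x_i)$. A coupling is \textit{Gaussian} if these variables form a circular Gaussian family. It is then determined by the covariances $\E\big(Z_i(\xi)\overline{Z_j(\eta)}\big)$. If the covariances of a sequence of Gaussian couplings converge, then the couplings converge to the Gaussian coupling with the limiting covariances. (Test against bounded continuous functions of finitely many $Z(\xi)$.)
\end{enumerate}

\section{Proof of Theorem A}

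We prove the following more general statement.

\begin{namedthm*}{Theorem A$'$}
For every countable abelian group $G$, every Gaussian $G$-system is good.
\end{namedthm*}

Since factors of good systems are good, we may work with a complex Gaussian system, written as in G.1.

Let $\mathcal M$ be the compact metrizable space of probability measures on $\Omega\times\T^k$ whose first marginal is $\sigma$. As this marginal is fixed, weak convergence in $\mathcal M$ implies convergence of the integrals of $\varphi(\omega)\psi(\theta)$ for all $\varphi\in L^1(\sigma)$ and $\psi\in C(\T^k)$. For $\mathbf g\in G^k$, let $\Phi(\mathbf g)\in\mathcal M$ be the image of $\sigma$ under
$$\omega\mapsto\big(\omega,(\chi_\omega(g_1),\dots,\chi_\omega(g_k))\big).$$
The next lemma is our main auxiliary result. Its proof occupies Section 4.

\begin{lem}\label{lem:torsion}
Let $(v_n)$ be a polynomial sequence in $G^k$ with $\Phi(v_n)\to\int\delta_\omega\otimes\nu_\omega\,d\sigma(\omega)$. For $\sigma$-almost every $\omega$, the support of $\nu_\omega$ contains $0$, and its points of finite order are dense in it.
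\end{lem}

We combine it with a criterion for a Gaussian coupling to be hitting. Let $\mathbf 1=(1,\dots,1)\in\C^k$ and let $J=\mathbf 1\mathbf 1^*$ be the all-ones matrix. A \textit{correlation matrix} is a positive semidefinite Hermitian $k\times k$ matrix with ones on the diagonal.

\begin{lem}\label{lem:deform}
Let $\lambda$ be a Gaussian coupling with
\begin{equation}\label{eq:cov}
\int Z_i(\xi)\overline{Z_j(\eta)}\,d\lambda=\int_\Omega C_{ij}(\omega)\xi(\omega)\overline{\eta(\omega)}\,d\sigma(\omega),
\end{equation}
where $C$ is a measurable field of correlation matrices. Suppose that, for almost every $\omega$, the range of $C(\omega)$ contains $\mathbf 1$ and belongs to a fixed countable family of subspaces of $\C^k$. Then the diagonal coupling is a limit of couplings which are absolutely continuous with respect to $\lambda$. In particular, $\lambda$ is hitting.
\end{lem}

\begin{proof}
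Fix $t\in(0,1)$.

\textit{Splitting off a product coupling.} Let $V$ be one of the subspaces in the family, and let $B$ be a correlation matrix with range $V$. Among the correlation matrices with range $V$, those $C$ for which $C-(1-t)B$ is positive definite on $V$ form a neighborhood of $B$. Countably many such neighborhoods cover all the correlation matrices with range $V$, and there are countably many $V$. So, up to a null set, there is a countable measurable partition $\Omega=\bigcup_s\Omega_s$, together with correlation matrices $B_s$ whose ranges contain $\mathbf 1$, such that
$$C(\omega)=(1-t)B_s+tC'(\omega)\qquad(\omega\in\Omega_s)$$
with $C'(\omega)$ positive semidefinite. Comparing diagonals shows that $C'(\omega)$ is a correlation matrix.

Choose an orthonormal basis $(\xi_l)$ of $\mathcal H$ such that each $\xi_l$ is supported in a single cell $\Omega_{s(l)}$. Let $Y_l=(Y_{l,1},\dots,Y_{l,k})$ be independent circular Gaussian vectors with covariance matrices $B_{s(l)}$. Independently of these, let $(W_{l,i})$ be a circular Gaussian array with
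$$\E\big(W_{l,i}\overline{W_{l',j}}\big)=\int C'_{ij}\,\xi_l\overline{\xi_{l'}}\,d\sigma.$$
Comparing covariances, we see that $\lambda$ corresponds under G.2 to the array
\begin{equation}\label{eq:split}
Z_{l,i}=\sqrt{1-t}\,Y_{l,i}+\sqrt t\,W_{l,i}.
\end{equation}

\textit{Changing finitely many coordinates.} Let $L\in\N$. For each $l\leq L$, replace $Y_l$ in \eqref{eq:split} by an independent circular Gaussian vector $Y'_l$ with covariance matrix
$$(1-t)J+tB_{s(l)}.$$
This is a correlation matrix. Hence for each $i$ the new sequence $(Z_{l,i})_l$ is still independent and standard, and we obtain a Gaussian coupling $\lambda_{t,L}$.

The new matrix has the same range as $B_{s(l)}$, because that range contains $\mathbf 1$. So $Y_l$ and $Y'_l$ are non-degenerate Gaussian vectors on the same subspace, and their laws are equivalent. Only finitely many independent vectors were replaced. Therefore
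\begin{equation}\label{eq:ac}
\lambda_{t,L}\ll\lambda.
\end{equation}

\textit{Approaching the diagonal.} For $l\leq L$ we have $\E|Y'_{l,i}-Y'_{l,j}|^2\leq4t$. Let $\xi=\sum_{l\leq L}a_l\xi_l$. The vectors $Y'_l$ are independent, and $\sum_la_lW_{l,i}$ has $L^2$-norm $\|\xi\|$ for each $i$. It follows that
$$\int|Z_i(\xi)-Z_j(\xi)|^2\,d\lambda_{t,L}\leq(1-t)\cdot4t\|\xi\|^2+t\cdot4\|\xi\|^2\leq8t\|\xi\|^2.$$
Since $Z_i$ and $Z_j$ are isometries, every $\xi\in\mathcal H$ satisfies
$$\limsup_{L\to\infty}\|Z_i(\xi)-Z_j(\xi)\|_{L^2(\lambda_{t,L})}\leq\sqrt{8t}\,\|\xi\|.$$
By separability we can choose $t_n\to0$ and $L_n$ so that $\|Z_i(\xi)-Z_j(\xi)\|_{L^2(\lambda_{t_n,L_n})}\to0$ for all $\xi,i,j$. By G.3, the couplings $\lambda_{t_n,L_n}$ converge to the diagonal coupling.

In particular $\lambda_{t_n,L_n}(A^k)\to\mu(A)$. If $\mu(A)>0$, then \eqref{eq:ac} gives $\lambda(A^k)>0$.
\end{proof}

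\begin{proof}[Proof of Theorem A$'$]
Let $\Delta(v_n)\to\lambda$. By Lemma \ref{lem:refine} we may assume that also $\Phi(v_n)\to\int\delta_\omega\otimes\nu_\omega\,d\sigma(\omega)$.

Each $\Delta(\mathbf g)$ is a Gaussian coupling, with covariances
$$\langle U^{g_i}\xi,U^{g_j}\eta\rangle=\int\ee(\theta_i-\theta_j)\,\xi(\omega)\overline{\eta(\omega)}\,d\Phi(\mathbf g)(\omega,\theta).$$
By G.3, $\lambda$ is Gaussian and satisfies \eqref{eq:cov} with
$$C(\omega)=\int_{\T^k}z(\theta)z(\theta)^*\,d\nu_\omega(\theta),\qquad z(\theta)=(\ee(\theta_1),\dots,\ee(\theta_k)).$$
For $u\in\C^k$ we have $u^*C(\omega)u=\int|u^*z(\theta)|^2\,d\nu_\omega(\theta)$. Thus the range of $C(\omega)$ is the span of $z(\supp\nu_\omega)$.

By Lemma \ref{lem:torsion}, for almost every $\omega$ this span contains $z(0)=\mathbf 1$ and is generated by at most $k$ vectors $z(\theta)$ with $\theta$ of finite order. There are only countably many such subspaces. So $\lambda$ is hitting by Lemma \ref{lem:deform}, and the system is good by Lemma \ref{lem:hitting}.
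\end{proof}

\begin{rem}
Let $H$ be an abelian group, and let $p:H\to G$ satisfy $p(0)=0$ and be annihilated by any $d+1$ difference operators $D_h$. Then
$$p\Big(\sum_{j\in\gamma}h_j\Big)=\sum_{e\subseteq\gamma}\Big(\prod_{j\in e}D_{h_j}\Big)p(0)$$
has the form \eqref{eq:poly}. So Theorem A$'$ gives multiple recurrence in Gaussian systems along all such maps. This includes the maps between infinite-dimensional vector spaces over $\mathbb F_2$ for which Khintchine-type recurrence was shown to fail in \cite{Z2}.
\end{rem}

\section{Proof of Lemma \ref{lem:torsion}}

We first pass from the sequence $(v_n)$ to a random polynomial map on all finite subsets of $\N$. Ramsey's theorem then produces, near any point of the support, an ordinary polynomial orbit inside the support. Weyl's theorem describes the closure of that orbit. We present these steps in the reverse order.

\subsection{Polynomial orbits in a torus}

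\begin{lem}\label{lem:weyl}
Let $\theta_1,\dots,\theta_d\in\T^k$ and let $q(N)=\sum_{j=1}^d\binom Nj\theta_j$. The closure $Q$ of $\{q(N)\,|\,N\in\N\}$ contains $0$, and $\theta_1$ is a limit of points of $Q$ of finite order.
\end{lem}

\begin{proof}
Let $H$ be the closed subgroup generated by $\theta_1,\dots,\theta_d$. Its identity component $H_0$ is a torus, possibly trivial. Put $h=[H:H_0]$ and $M=d!\,h$.

Let $a\in\{0,1\}$. For $j\leq d$ we have $\binom{a+Mn}{j}\equiv\binom aj\pmod h$. Hence
$$q_a(n):=q(a+Mn)-q(a)\in H_0\qquad(n\in\N).$$
We claim that $(q_a(n))_{n\in\N}$ is equidistributed in $H_0$.

Any non-trivial character of $H_0$ is the restriction of $\theta\mapsto\ee(u\cdot\theta)$ for some $u\in\Z^k$. If all the numbers $u\cdot\theta_j$ were rational, this character would have finite image on $H$, and so it would be trivial on $H_0$. Let $j$ be the largest index for which $u\cdot\theta_j$ is irrational. Lifting to $\mathbb R$, we see that $n\mapsto u\cdot q_a(n)$ is a polynomial whose coefficient of $n^j$ is irrational. The claim follows from Weyl's theorem.

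Since $q(0)=0$ and $q(1)=\theta_1$, the set $Q$ contains both $H_0$ and $\theta_1+H_0$. As $h\theta_1\in H_0$ and $H_0$ is divisible, the coset $\theta_1+H_0$ contains a point of finite order. Points of finite order are dense in $H_0$, and therefore also in this coset.
\end{proof}

\subsection{Random polynomial maps}

Let $\F$ be the family of non-empty finite subsets of $\N$. Let $\mathcal K$ be the compact group of all families $\mathbf c=(c_e)$ of elements of $\T^k$ indexed by the sets $e\in\F$ with $|e|\leq d$. For $\gamma\in\F$ put
$$P_{\mathbf c}(\gamma)=\sum_{e\subseteq\gamma,\ 1\leq|e|\leq d}c_e.$$

\begin{lem}\label{lem:random}
Let $\mathbb P$ be a probability measure on $\mathcal K$ under which all the variables $P_{\mathbf c}(\gamma)$, $\gamma\in\F$, have the same law $\nu$. Then $S=\supp\nu$ contains $0$, and its points of finite order are dense in it.
\end{lem}

\begin{proof}
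Let $O$ be an open ball centered at a point of $S$. Each event $\{c_{\{i\}}\in O\}$ has probability $\nu(O)>0$, so with probability at least $\nu(O)$ infinitely many of them occur. Also, almost surely, $P_{\mathbf c}(\gamma)\in S$ for every $\gamma\in\F$. Fix a family $\mathbf c$ with both properties, and let $I_0=\{i\,|\,c_{\{i\}}\in O\}$.

By Ramsey's theorem there are infinite sets $I_0\supseteq I_1\supseteq I_2\supseteq\cdots$ such that, for all $s\geq1$ and $j\leq d$, the set $\{c_e\,|\,e\subseteq I_s,\ |e|=j\}$ has diameter less than $1/s$. Pick $i_1<i_2<\cdots$ with $i_s\in I_s$, and let $I=\{i_1,i_2,\dots\}$. There are then $\theta_1,\dots,\theta_d\in\T^k$ such that
$$c_e\to\theta_j\quad\text{as }\min e\to\infty,\qquad e\subseteq I,\ |e|=j.$$
Note that $\theta_1\in\overline O$.

Fix $N\in\N$ and take $N$-element sets $\gamma\subseteq I$ with $\min\gamma\to\infty$. Then
$$P_{\mathbf c}(\gamma)\to\sum_{j=1}^d\binom Nj\theta_j.$$
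As $S$ is closed, it contains this limit for every $N$. By Lemma \ref{lem:weyl}, $S$ contains $0$, and it contains points of finite order arbitrarily close to $\theta_1$. Since $O$ can be arbitrarily small, the lemma follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:torsion}}

\begin{proof}[Proof of Lemma \ref{lem:torsion}]
Let $d$ bound the degrees of the maps $v_n$. Let $c^{(n)}_e\in G^k$ be the coefficients of $v_n$ in \eqref{eq:poly}, and put $c^{(n)}_e=0$ when $e\not\subseteq[r_n]$. Applying $\chi_\omega$ to every coordinate of every coefficient gives a point $\mathbf c_n(\omega)\in\mathcal K$.

Let $\Psi_n$ be the image of $\sigma$ under $\omega\mapsto(\omega,\mathbf c_n(\omega))$. Along a subsequence, $\Psi_n$ converges weakly to a measure $\int\delta_\omega\otimes\mathbb P_\omega\,d\sigma(\omega)$ on $\Omega\times\mathcal K$.

Fix $\gamma\in\F$. For all large $n$, the continuous map $(\omega,\mathbf c)\mapsto(\omega,P_{\mathbf c}(\gamma))$ sends $\Psi_n$ to $\Phi(v_n(\gamma))$. By hypothesis these measures converge to $\int\delta_\omega\otimes\nu_\omega\,d\sigma(\omega)$. By uniqueness of disintegration, $P_{\mathbf c}(\gamma)$ has law $\nu_\omega$ under $\mathbb P_\omega$ for almost every $\omega$.

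Since $\F$ is countable, for almost every $\omega$ this holds for all $\gamma$ at once. Now apply Lemma \ref{lem:random} to $\mathbb P_\omega$.
\end{proof}

\section{Proof of Theorem B}

Let $(Y,\mathcal B,\nu,S)$ be a factor of $(X,\mathcal A,\mu,T)$. Write $\mu=\int\mu_y\,d\nu(y)$, and let $\|\cdot\|_y$ be the norm of $L^2(\mu_y)$.

A function $f\in L^2(\mu)$ is \textit{almost periodic} over $Y$ if for every $\epsilon>0$ there are $h_1,\dots,h_M\in L^2(\mu)$ such that
\begin{equation}\label{eq:AP}
\min_{j\leq M}\|f\circ T^g-h_j\|_y<\epsilon\quad\text{for all $g\in G$ and almost every $y$.}
\end{equation}
The extension is \textit{compact} if such functions are dense in $L^2(\mu)$; see \cite[Chapter 6]{Fu}. It is \textit{distal} if it is reached by a countable transfinite tower of compact extensions and inverse limits. A system is measure distal if it is a distal extension of the one-point system.

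The extension is \textit{mixing of all orders} if, for all $f_1,\dots,f_s\in L^\infty(\mu)$,
\begin{equation}\label{eq:mix}
\int\prod_{i=1}^sf_i\circ T^{g_i}\,d\mu-\int\prod_{i=1}^s\E(f_i|Y)\circ S^{g_i}\,d\nu\to0
\end{equation}
as all the differences $g_i-g_j$, $i\neq j$, leave every finite subset of $G$.

The one-point system is good. So the last sentence of Theorem B follows from (i), (ii), and Theorem A$'$ by transfinite induction. We now prove the other assertions.

\subsection{Factors, inverse limits, and ergodic components}

The case of factors is clear. Suppose that $\mathcal A$ is generated by an increasing sequence of invariant $\sigma$-algebras $\mathcal A_n$ defining good factors. Let $\mu(A)>0$ and $k\in\N$. By the martingale convergence theorem, for some $n$ the set
$$B=\Big\{\E(1_A|\mathcal A_n)>1-\frac1{2k}\Big\}$$
has positive measure. For any $\mathbf g\in G^k$, the set $B'=\bigcap_iT^{-g_i}B$ belongs to $\mathcal A_n$ and satisfies $\mu(B'\setminus T^{-g_i}A)\leq\mu(B')/(2k)$ for each $i$. Hence $\mu(\bigcap_iT^{-g_i}A)\geq\mu(B')/2$, and \eqref{eq:good} for $A$ follows from \eqref{eq:good} for $B$. This proves (i).

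Next let $\mu=\int\mu_\tau\,d\kappa(\tau)$ be the ergodic decomposition, and suppose that almost every component is good. Fix $A,k,d$ with $\mu(A)>0$. Let $D_r$ be the set of $\tau$ such that, for any $k$ polynomial maps on $\F_r$ of degree at most $d$, some $\gamma\in\F_r$ satisfies \eqref{eq:good} with $\mu_\tau$ in place of $\mu$ and $c=1/r$.

There are countably many polynomial maps, so $D_r$ is measurable. Almost every $\tau$ with $\mu_\tau(A)>0$ lies in some $D_r$. Choose $r$ with $\kappa(D_r)>0$. Summing over $\gamma\in\F_r$ and integrating over $D_r$ gives \eqref{eq:good} for $\mu$, with $c=\kappa(D_r)/(r2^r)$.

\subsection{Compact extensions}

Let $X$ be a compact extension of a good system $Y$, and fix $A,k,d$ with $\mu(A)>0$. Choose $\alpha>0$ such that $B_0=\{y\,|\,\mu_y(A)>\alpha\}$ has positive measure, and define $\epsilon>0$ by $16k\epsilon^2=\alpha/2$. Choose an almost periodic $f$ with $\|f-1_A\|_2^2<\epsilon^2\nu(B_0)$. Then
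$$B=\{y\in B_0\,|\,\|f-1_A\|_y<\epsilon\}$$
has positive measure. Take $h_1,\dots,h_M$ as in \eqref{eq:AP}, and let $N$ be given by Theorem \ref{thm:PHJ}. Since $Y$ is good, there are $s$ and $c_0$ which work for the set $B$ and for any $2^{kN^d}$ polynomial maps of degree at most $d$. We show that $r=Ns$ works for $A$.

Identify $[r]$ with $[N]\times[s]$, and let $v_1,\dots,v_k:\F_r\to G$ be polynomial maps of degree at most $d$. Assign each coefficient $c_e$ of $v_i$ to one $d$-tuple whose set of entries is $e$, and assign $0$ to the remaining tuples. This gives functions $g_i$ with
$$v_i(\gamma)=\sum_{\mathbf u\in\gamma^d}g_i(\mathbf u).$$
For $a\subseteq[N]^d\times[k]$ and $\beta\in\F_s$, define
$$w_a(\beta)=\sum_{(\mathbf n,i)\in a}\ \sum_{\mathbf t\in\beta^d}g_i\big((n_1,t_1),\dots,(n_d,t_d)\big).$$
Each $w_a$ is a polynomial map on $\F_s$ of degree at most $d$. If $\gamma\in\F_N$ and $a$ is disjoint from $\gamma^d\times[k]$, then
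\begin{equation}\label{eq:line}
w_{a\cup(\gamma^d\times\{i\})}(\beta)=w_a(\beta)+v_i(\gamma\times\beta).
\end{equation}
Choose $\beta$ such that $B'=\bigcap_aS^{-w_a(\beta)}B$ has $\nu(B')>c_0$, and write $w_a$ for $w_a(\beta)$.

For almost every $y\in B'$, color each $a$ by an index $j$ with $\|f\circ T^{w_a}-h_j\|_y<\epsilon$. Since $S^{w_a}y\in B$, we also have
$$\|(1_A-f)\circ T^{w_a}\|_y<\epsilon\qquad\text{and}\qquad\mu_y(T^{-w_a}A)>\alpha.$$
Thus $\mu_y(T^{-w_a}A\,\triangle\,T^{-w_{a'}}A)<16\epsilon^2$ whenever $a$ and $a'$ have the same color. By Theorem \ref{thm:PHJ} and \eqref{eq:line}, there are $a$ and $\gamma$, depending on $y$, with
$$\mu_y\Big(T^{-w_a}\bigcap_{i=1}^kT^{-v_i(\gamma\times\beta)}A\Big)>\alpha-16k\epsilon^2=\frac\alpha2.$$
Sum the left-hand side over all pairs $(a,\gamma)$ and integrate over $y$. Since $\mu$ is invariant, some $\gamma\in\F_N$ satisfies
$$\mu\Big(\bigcap_{i=1}^kT^{-v_i(\gamma\times\beta)}A\Big)>\frac{\alpha c_0}{2^{kN^d+N+1}}.$$
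The right-hand side does not depend on $v_1,\dots,v_k$. This proves (ii).

\subsection{Mixing extensions}

Let $X$ be an extension of a good system $Y$ which is mixing of all orders. Let $\Delta(v_n)\to\lambda$ on $X^k$. The image $\lambda_Y$ of $\lambda$ on $Y^k$ is a polynomial limit of $Y$, so it is hitting.

By Lemma \ref{lem:refine} we may assume that each difference $v_{n,i}-v_{n,j}$ converges in the one-point compactification of $G$. If the limit lies in $G$, then this difference is constant on $\F_{r_n}$ for all large $n$, and so it vanishes by \eqref{eq:const}. Call $i$ and $j$ equivalent in this case, and let $I\subseteq[k]$ contain one index from each class.

Let $\mu(A)>0$, and take $\alpha$ and $B_0$ as in the previous subsection. By \eqref{eq:mix},
$$\lambda(A^k)=\int\prod_{i\in I}\mu_{y_i}(A)\,d\lambda_Y(y_1,\dots,y_k)\geq\alpha^{k}\lambda_Y(B_0^k)>0.$$
Lemma \ref{lem:hitting} now gives (iii).

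\subsection{Direct products}

We need the following self-improvement of the hitting property.

\begin{lem}\label{lem:HB}
Let $\lambda$ be a hitting coupling on $X^k$, let $\mu(B)>0$, and let $\epsilon>0$. There is a probability measure $\lambda'\ll\lambda$, concentrated on $B^k$, each of whose marginals is within $\epsilon$ of $\mu(\cdot\,|B)$ in total variation.
\end{lem}

\begin{proof}
Consider all probability measures $\lambda'\ll\lambda$ concentrated on $B^k$. The $k$-tuples of their marginal densities form a non-empty convex subset of $L^1(\mu)^k$. Suppose that its closure does not contain the tuple whose entries all equal $1_B/\mu(B)$.

By the Hahn--Banach theorem there are real functions $\varphi_1,\dots,\varphi_k\in L^\infty(\mu)$ and numbers $t\in\mathbb R$, $\eta>0$ such that
$$\int\sum_i\varphi_i(x_i)\,d\lambda'\geq t\quad\text{for all such }\lambda',\qquad\text{while}\qquad\frac1{\mu(B)}\int_B\sum_i\varphi_i\,d\mu<t-\eta.$$
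The first condition implies that $\sum_i\varphi_i(x_i)\geq t$ for $\lambda$-almost every point of $B^k$.

By the second condition, there is a set $D\subseteq B$ of positive measure on which $\sum_i\varphi_i<t-\eta$ and on which each $\varphi_i$ varies by less than $\eta/k$. Then $\sum_i\varphi_i(x_i)<t$ throughout $D^k$. Hence $\lambda(D^k)=0$, although $\lambda$ is hitting. This is a contradiction.
\end{proof}

Let $X_1$ and $X_2$ be good systems. For each $\mathbf g$, the coupling $\Delta(\mathbf g)$ of $X_1\times X_2$ is the product of the corresponding couplings of $X_1$ and $X_2$. So every polynomial limit of $X_1\times X_2$ has the form $\lambda_1\otimes\lambda_2$, where $\lambda_1$ and $\lambda_2$ are polynomial limits of the two systems. Both are hitting.

Let $A\subseteq X_1\times X_2$ have positive measure. Approximating $A$ by finite disjoint unions of rectangles, we find a rectangle $B_1\times B_2$ of positive measure in which $A$ has relative measure greater than $1-\frac1{4k}$. Apply Lemma \ref{lem:HB} to $(\lambda_1,B_1)$ and to $(\lambda_2,B_2)$ with $\epsilon=\frac1{8k}$, obtaining $\lambda_1'$ and $\lambda_2'$.

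Each of the $k$ marginals of $\lambda_1'\otimes\lambda_2'$ gives $A$ measure greater than $1-\frac1{2k}$. Hence $(\lambda_1'\otimes\lambda_2')(A^k)>\frac12$, and by absolute continuity $(\lambda_1\otimes\lambda_2)(A^k)>0$. By Lemma \ref{lem:hitting}, $X_1\times X_2$ is good. Countable products are inverse limits of finite ones. This proves (iv) and completes the proof of Theorem B. \qed

\section{Proofs of Proposition C and Corollary D}

\begin{proof}[Proof of Proposition C]
Let $G=\Z^m$ act by automorphisms on $X$. The dual group $\widehat X$, written additively, is a module over $R=\Z[G]$, with $g\cdot\psi=\psi\circ T^g$.

Let $\Delta(v_n)\to\lambda$. The Fourier coefficient of $\Delta(\mathbf g)$ at $(\psi_1,\dots,\psi_k)$ is $1$ if $\sum_ig_i\cdot\psi_i=0$, and it is $0$ otherwise. So $\widehat\lambda$ is the indicator function of the subgroup of tuples satisfying
\begin{equation}\label{eq:relation}
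\sum_{i=1}^kv_{n,i}(\gamma)\cdot\psi_i=0\quad\text{for all large $n$ and all $\gamma\in\F_{r_n}$.}
\end{equation}
Thus $\lambda$ is Haar measure on the annihilator $\Lambda\subseteq X^k$ of this subgroup.

We claim that \eqref{eq:relation} forces $\psi:=\sum_i\psi_i$ to be zero. Suppose not. Let $M$ be the submodule generated by $\psi_1,\dots,\psi_k$, and let $\mathfrak m$ be a maximal ideal of $R$ containing the annihilator of $\psi$. By Krull's intersection theorem, $\psi\notin\mathfrak m^tM$ for some $t$. Since $R$ is a finitely generated ring, the field $R/\mathfrak m$ is finite, and hence so is $M/\mathfrak m^tM$. Some subgroup $G'\subseteq G$ of finite index therefore acts trivially on this quotient.

Apply the finite unions theorem and \eqref{eq:const} to $v_n$ modulo $G'$. For every large $n$ we obtain a $\gamma$ with $v_{n,i}(\gamma)\in G'$ for all $i$. Then \eqref{eq:relation} gives $\psi\in\mathfrak m^tM$, a contradiction.

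By the claim, $\Lambda$ contains the diagonal subgroup of $X^k$. So $\lambda$ is invariant under diagonal translations, and
$$\lambda(A^k)=\int_\Lambda\mu\Big(\bigcap_{i=1}^k(A-h_i)\Big)\,d\lambda(h_1,\dots,h_k).$$
The integrand is continuous and equals $\mu(A)$ at the origin, which lies in the support of $\lambda$. Hence $\lambda$ is hitting, and Lemma \ref{lem:hitting} applies.
\end{proof}

\begin{proof}[Proof of Corollary D]
Extend $f$ arbitrarily to a point of $\{-1,1\}^\Z$, and let $T$ be the shift. Choose $N_s\to\infty$ along which the logarithmic density of $E$ equals $\overline d_{\log}(E)$ and the measures
$$\frac1{\log N_s}\sum_{a\leq N_s}\frac1a\,\delta_{T^af}$$
converge weakly to a measure $\mu$. The resulting system is called a Furstenberg system of $f$. The cylinder set $A=\{x\,|\,x(1)=\varepsilon_1,\dots,x(\ell)=\varepsilon_\ell\}$ has $\mu(A)=\overline d_{\log}(E)$. For all integers $h_1,\dots,h_k$ it satisfies
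$$\overline d_{\log}\big(E\cap(E-h_1)\cap\cdots\cap(E-h_k)\big)\geq\mu(A\cap T^{-h_1}A\cap\cdots\cap T^{-h_k}A).$$
It is therefore enough to show that this system is good.

We use the structure theorem of Frantzikinakis and Host \cite{FH}. It states that every Furstenberg system of a multiplicative function bounded by $1$ is a factor of a system almost all of whose ergodic components are direct products of a Bernoulli system and an inverse limit of nilsystems. Bernoulli systems are mixing of all orders, and nilsystems are distal. By Theorem B these components are good. Again by Theorem B, so are the system they form and its factors.
\end{proof}

\end{document}
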